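\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\s{{\mathfrak s}}
\newcommand\lv{{\mathfrak l}}
\renewcommand\r{{\mathfrak r}}
\renewcommand\sl{{\mathfrak{sl}}}
\newcommand\C{{\mathbb C}}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\om{\omega}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\hw{\operatorname{hw}}
\newcommand\ad{\operatorname{ad}}

\begin{document}

\title[Uniserial $\sl(n)\ltimes S^m(\C^n)$-modules]
{The classification of uniserial $\sl(n)\ltimes S^m(\C^n)$-modules and a
uniform bound on the length of exceptional uniserial modules}
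\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite dimensional complex Lie algebras and modules. A module is
uniserial if it has a single composition series. Cagliero and Szechtman
classified the uniserial modules of $\sl(2)\ltimes S^m(\C^2)$. We classify those
of $\sl(n)\ltimes S^m(\C^n)$ and $\sl(n)\ltimes\Lambda^m(\C^n)$, for all $n$ and
$m$ and in every length. The composition factors are described by skew Young
diagrams made of columns (respectively rows) of equal size and one rectangle.
Each sequence of factors belongs either to one module or to a one-parameter
family. For an arbitrary semisimple $\s$ and a non-trivial irreducible
$\s$-module $V(\mu)$, we also classify the uniserial $\s\ltimes V(\mu)$-modules
whose length exceeds an explicit bound that does not depend on $\mu$. For
$\s=\sl(n)$ this bound is $3n-2$, and no bound smaller than $n+2$ is possible.
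\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and every Lie algebra and module that appears has finite
dimension.

The indecomposable modules of a Lie algebra that is not semisimple can rarely be
listed. The uniserial ones, whose submodules are totally ordered by inclusion,
are more tractable. The basic case is that of the perfect Lie algebra
$\s\ltimes V(\mu)$, where $\s$ is semisimple and the abelian radical $V(\mu)$ is
the irreducible $\s$-module of highest weight $\mu\ne0$.

Cagliero and Szechtman \cite{CS} settled the case $\s=\sl(2)$, after work of
Piard \cite{Pi} on $\sl(2)\ltimes\C^2$. They proved that the highest weights of
the composition factors of a uniserial $\sl(2)\ltimes V(m)$-module form an
arithmetic progression with difference $\pm m$, apart from exceptions of lengths
2, 3 and 4, all of which they determined. Their proof rests on locating zeros of
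the Racah--Wigner $6j$-symbol. For general $\s$ they constructed two families
and several further examples. Casati \cite{Ca} then classified the cyclic
modules, and hence the uniserial modules, of $\sl(n)\ltimes\C^n$. Other
continuations of \cite{CS} treat $\sl(2)$ with a Heisenberg radical \cite{CGS},
tensor products of uniserial modules \cite{CG}, and solvable Lie algebras
\cite{CPS}.

In this paper we give the complete classification for $\sl(n)\ltimes S^m(\C^n)$.
The case $n=2$ is the main theorem of \cite{CS}, and the case $m=1$ is contained
in \cite{Ca}. We do the same for $\sl(n)\ltimes\Lambda^m(\C^n)$. Up to duality,
these radicals are all the non-trivial irreducible $\sl(n)$-modules with
one-dimensional weight spaces. No $6j$-symbol is computed. Instead, we observe
that commutativity of the radical produces an eigenvector of a Casimir operator,
and we rule out unwanted eigenvectors by a positivity argument.

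For arbitrary $\s$ and $\mu$ we classify all uniserial modules beyond a length
that depends only on $\s$ and grows at most linearly with its rank. Here we use
Lusztig's canonical bases of tensor products \cite{Lu} and a formula of Biane,
Bougerol and O'Connell \cite{BBO} for Littelmann paths.

\subsection{Main results}
Let $\g=\s\ltimes\r$, where $\r=V(\mu)$. A uniserial $\g$-module $M$ of length
$L+1$ has composition factors $W_i=\r^iM/\r^{i+1}M$, $0\le i\le L$, which are
irreducible $\s$-modules. Following \cite{CS}, a sequence $W_0,\dots,W_L$ that
arises in this way is called \emph{admissible}. We list the factors from the top
to the socle, which is the reverse of the order in \cite{CS}.

Suppose first that $\s=\sl(n)$, $n\ge2$, and write $V(\la)$ for the irreducible
module attached to a partition $\la$ with at most $n$ parts. In an admissible
sequence each $W_i$, $i\geq1$, occurs in $W_{i-1}\otimes\r$. For $\r=S^m(\C^n)$,
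Pieri's rule therefore allows us to write $W_i=V(\la^i)$, where
\[
\la^0\subset\la^1\subset\dots\subset\la^L
\]
and each $\la^i/\la^{i-1}$ consists of $m$ boxes in distinct columns. We call
this a \emph{horizontal chain}. It is unique up to adding the same multiple of
$(1,\dots,1)$ to all its terms. For $\r=\Lambda^m(\C^n)$ we get a \emph{vertical
chain}, with the $m$ boxes in distinct rows. When $L\le1$, every chain comes
from exactly one uniserial module, since Pieri's rule is multiplicity free. We
may thus assume that $L\ge2$.

\begin{theorem}\label{A}
Let $\g=\sl(n)\ltimes S^m(\C^n)$, where $n\ge2$ and $m\ge1$, and let
$\la^0\subset\dots\subset\la^L$ be a horizontal chain with $L\ge2$. Then
$V(\la^0),\dots,V(\la^L)$ is admissible if and only if the following holds for
some integer $k\ge0$ with $k\equiv m\bmod2$.
\begin{enumerate}
\item[{\rm(R)}] When all columns with exactly $L$ boxes are removed from
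$\la^L/\la^0$, the remaining boxes form a rectangle with $kL$ columns and with
either $1$ or $L-1$ rows. (The rectangle is empty if $k=0$.)
\end{enumerate}
Moreover, any two partitions $\la^0\subset\la^L$ that satisfy {\rm(R)} and
differ by $mL$ boxes are the ends of exactly one such horizontal chain.
\end{theorem}

\begin{theorem}\label{B}
Let $W_0,\dots,W_L$, $L\ge2$, be admissible for $\sl(n)\ltimes S^m(\C^n)$. The
isomorphism classes of uniserial modules with these factors are parametrized by
$\C$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $W_0,W_L$ is admissible, $W_0\not\cong W_{L-1}$ and $W_1\not\cong W_L$;
\item $L\ge3$, and $W_0,W_1,W_L$ or $W_0,W_{L-1},W_L$ is admissible;
\item $L\ge4$, and $W_0,W_1,W_{L-1},W_L$ is admissible.
\end{enumerate}
In all other cases there is exactly one isomorphism class.
\end{theorem}

Conditions (i)--(iii) are decided by Pieri's rule and Theorem \ref{A}. Each of
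them occurs (Example \ref{aronhold}).

\begin{theorem}\label{Ext}
Let $\g=\sl(n)\ltimes\Lambda^m(\C^n)$, where $1\le m<n$, and let
$\la^0\subset\dots\subset\la^L$ be a vertical chain with $L\ge2$. Then
$V(\la^0),\dots,V(\la^L)$ is admissible if and only if the transpose of
$\la^L/\la^0$ satisfies {\rm(R)} for some even $k\ge0$. Each admissible sequence
belongs to exactly one isomorphism class of uniserial modules.
\end{theorem}

Now let $\s$ be any semisimple Lie algebra, with Weyl group $\mathcal W$, and
let $\s^\vee$ be the one with the dual root system. If $\s$ is simple, let
$d(\s)$ be the least dimension of a non-trivial $\s^\vee$-module:
\[
\begin{array}{c|ccccccccc}
\s&A_{n-1}&B_r\,(r\ge2)&C_r\,(r\ge3)&D_r\,(r\ge4)&G_2&F_4&E_6&E_7&E_8\\ \hline
d(\s)&n&2r&2r+1&2r&7&26&27&56&248
\end{array}
\]
In general, $d(\s)$ is the maximum of these numbers over the simple ideals
of~$\s$.

\begin{theorem}\label{D}
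Let $\g=\s\ltimes V(\mu)$, where $\s$ is semisimple and $\mu\ne0$.
\begin{enumerate}[\rm(a)]
\item If $\nu\in\mathcal W\mu$, and $\la$ and $\la+L\nu$ are dominant integral
weights, then up to isomorphism there is exactly one uniserial $\g$-module
$Z(\la,\nu,L)$ with factors $V(\la),V(\la+\nu),\dots,V(\la+L\nu)$.
\item Every uniserial $\g$-module of length at least $3d(\s)-1$ is isomorphic to
some $Z(\la,\nu,L)$.
\end{enumerate}
\end{theorem}

Part (a) is an easy extension of \cite[\S4]{CS}, where $\nu$ is the highest or
the lowest weight of $V(\mu)$. The point of part (b) is that the bound is
explicit and independent of $\mu$. For $\sl(2)$ it is the sharp threshold 5 of
\cite{CS}, which is thus valid for all direct sums of copies of $\sl(2)$. For
$\sl(n)\ltimes S^m(\C^n)$, with $m$ varying, the sharp threshold is $n+3$
(Corollary \ref{sharp}). Hence the best threshold for $\sl(n)$ that is valid for
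all $\mu$ lies between $n+3$ and $3n-1$. We have not determined it for $n\ge3$,
nor do we classify the shorter modules for general $\mu$.

General tools are collected in \S\ref{graded}, and Theorem \ref{D}(a) is proved
in \S\ref{Z}. Theorems \ref{A}, \ref{B} and \ref{Ext} are proved in
\S\S\ref{three}--\ref{iso}, and Theorem \ref{D}(b) in \S\ref{long}. The facts we
need about canonical bases and paths are recalled in \S\ref{app}.

\section{Graded uniserial modules and the Casimir operator}\label{graded}

Fix a Cartan subalgebra $\h$ of $\s$ and a system of simple roots. We write
$\la\le\la'$ if $\la'-\la$ is a sum of positive roots, and $\rho$ for half the
sum of the positive roots. We also fix an invariant symmetric form $(\ ,\ )$ on
$\s$ that is positive definite on the real span of the roots. For $\sl(n)$ we
take the trace form.

Let $\r=V(\mu)$, let $W_0,\dots,W_L$ be irreducible $\s$-modules, and set
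\[
H_{ij}=\Hom_\s(\r,\Hom(W_i,W_j))\cong\Hom_\s(W_i\otimes\r,W_j).
\]
By \cite[\S\S2--3]{CS}, the uniserial modules with these factors are exactly the
following. The underlying $\s$-module is $W_0\oplus\dots\oplus W_L$, and $x\in\r$
acts as $\sum_{i<j}X_{ij}(x)$, where $X_{ij}\in H_{ij}$, every $X_{i,i+1}$ is
non-zero, and for all $i<j$
\begin{equation}\label{comm}
\sum_{i<t<j}X_{tj}(y)X_{it}(x)\quad\text{is symmetric in }x,y\in\r.
\end{equation}
These conditions survive if all $X_{ij}$ with $j\ge i+2$ are replaced by 0.
Consequently, if $L\ge2$ and all $H_{i,i+1}$ have dimension 1, a sequence is
admissible if and only if every three consecutive terms are.

For an inductive argument we must also allow $\r$ to be an arbitrary
$\s$-module, viewed as an abelian Lie algebra. An $\s\ltimes\r$-module
$M=M_0\oplus\dots\oplus M_L$ is \emph{graded uniserial} if the $M_i$ are
irreducible $\s$-modules and $\r M_i=M_{i+1}$, where $M_{L+1}=0$. We have just
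seen that every admissible sequence comes from such a module. We write $\la^i$
for the highest weight of $M_i$, $v_i$ for a highest weight vector, and
$\nu^i=\la^i-\la^{i-1}$.

\begin{lemma}\label{concave}
Let $M$ be graded uniserial. For $1\le i\le L$ there is $x_i\in\r$ of weight
$\nu^i$ with $x_iv_{i-1}=v_i$. Moreover, $\nu^1\ge\nu^2\ge\dots\ge\nu^L$.
\end{lemma}

\begin{proof}
Let $\mathfrak n^-$ be the sum of the negative root spaces. Then
$M_i=\r U(\mathfrak n^-)v_{i-1}=U(\mathfrak n^-)\r v_{i-1}$, so $\r v_{i-1}$
contains the highest weight space of $M_i$. This gives $x_i$. Since
$x_ix_{i+1}v_{i-1}=v_{i+1}$, the vector $x_{i+1}v_{i-1}\in M_i$ is non-zero.
Hence $\la^{i-1}+\nu^{i+1}\le\la^i$.
\end{proof}

\begin{lemma}\label{poly}
Let $M$ be graded uniserial and let $P$ be a $\mathcal W$-invariant polynomial
of degree at most $j$ on $\h^*$. Then $i\mapsto P(\la^i+\rho)$ agrees on
$\{0,\dots,L\}$ with a polynomial of degree at most $j$.
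\end{lemma}

\begin{proof}
By Harish-Chandra's theorem there is a central $z\in U(\s)$, lying in the $j$th
term $U_j(\s)$ of the standard filtration, that acts on each $M_i$ by
$P(\la^i+\rho)$. For $x\in\r$, the map $\ad x$ sends $U_p(\s)U(\r)$ into
$U_{p-1}(\s)U(\r)$. Hence $(\ad x)^{j+1}z=0$. If $i+j+1\le L$, this identity
applied to $M_i$ reads
\[
\Big(\sum_{t=0}^{j+1}(-1)^t\binom{j+1}{t}P(\la^{i+t}+\rho)\Big)x^{j+1}M_i=0.
\]
The powers $x^{j+1}$ span $S^{j+1}(\r)$, so one of them is non-zero on $M_i$.
Thus all differences of order $j+1$ vanish.
\end{proof}

Let $\Omega=\sum_ae_a\otimes e^a$, where $\{e_a\}$ and $\{e^a\}$ are dual bases
of $\s$, and let $c(\la)=(\la,\la+2\rho)$ be the Casimir eigenvalue on $V(\la)$.
Number the factors of $V(\la^0)\otimes\r\otimes\r$ by $0,1,2$. Let $\Omega_{ij}$
denote $\Omega$ acting on factors $i$ and $j$, and let $\tau$ interchange
factors 1 and 2.

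\begin{lemma}\label{casimir}
Let $\r=V(\mu)$, and let $\phi=g\circ(f\otimes1)$, where
$f:V(\la^0)\otimes\r\to V(\la^1)$ and $g:V(\la^1)\otimes\r\to V(\la^2)$ are
$\s$-homomorphisms. If $\phi\tau=\pm\phi$, then
\[
\phi\,\Omega_{12}=\kappa\phi,\qquad\text{where }\
2\kappa=c(\la^0)-2c(\la^1)+c(\la^2).
\]
\end{lemma}

\begin{proof}
As $f$ and $\phi$ commute with the Casimir element,
\begin{align*}
2\phi\,\Omega_{01}&=\big(c(\la^1)-c(\la^0)-c(\mu)\big)\phi,\\
2\phi\,(\Omega_{01}+\Omega_{02}+\Omega_{12})&=
\big(c(\la^2)-c(\la^0)-2c(\mu)\big)\phi.
\end{align*}
Since $\Omega_{02}=\tau\Omega_{01}\tau$, the first equation also holds for
$\Omega_{02}$. Now subtract.
\end{proof}

\section{Existence and uniqueness of the uniserial module $Z(\la,\nu,L)$}\label{Z}

We use the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}: the
multiplicity of $V(\la')$ in $V(\la)\otimes U$ is the dimension of the space of
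$u\in U$ of weight $\la'-\la$ such that
$e_\al^{\langle\la,\al^\vee\rangle+1}u=0$ for all simple roots $\al$.

\begin{proof}[Proof of Theorem \ref{D}(a)]
All $\la+i\nu$, $0\le i\le L$, are dominant. Let $W_i=V(\la+i\nu)$. The
$\nu$-weight space of $\r$ is a line, and $e_\al^p$ kills it whenever
$p>\max(0,-\langle\nu,\al^\vee\rangle)$. For $i<L$ this maximum is at most
$\langle\la+i\nu,\al^\vee\rangle$. Hence $\dim H_{i,i+1}=1$.

Since $2\mu$ is not a weight of $\Lambda^2\r$, neither is $2\nu$. Thus
$\Hom_\s(W_i\otimes\Lambda^2\r,W_{i+2})=0$, and non-zero maps $X_{i,i+1}$ define
a uniserial module. For $j\ge i+2$, the vector $(j-i)\nu$ is longer than $\mu$,
so it is not a weight of $\r$ and $H_{ij}=0$. Uniqueness follows by rescaling
the $W_i$.
\end{proof}

No other progression is admissible.

\begin{prop}\label{extremal}
If $V(\la),V(\la+\nu),V(\la+2\nu)$ is admissible for $\s\ltimes V(\mu)$, then
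$\nu\in\mathcal W\mu$.
\end{prop}

\begin{proof}
Take a graded uniserial module with these factors. For $i=1,2$ and $x\in\r$, let
$\ell_i(x)$ be the coefficient of $v_i$ in the weight decomposition of
$xv_{i-1}$. By Lemma \ref{concave}, $\ell_i\ne0$ and $\nu$ is a weight of $\r$.

We claim that the coefficient of $v_2$ in $yxv_0$ is $\ell_1(x)\ell_2(y)$. We
may take $x,y$ to have weights $\xi,\eta$. The claim is clear if $\xi=\eta=\nu$.
Otherwise $\ell_1(x)\ell_2(y)=0$. The coefficient is then 0 as well, because a
non-zero coefficient gives $xv_0\ne0\ne yv_0$, so that $\xi,\eta\le\nu$, while
$\xi+\eta=2\nu$.

The orbit of a highest weight vector of $\r$ under the simply connected group of
$\s$ is an irreducible variety that spans $\r$. It therefore contains an $x$
with $\ell_1(x)\ell_2(x)\ne0$, and so $x^2v_0\ne0$. On this orbit
$\Omega(x\otimes x)=(\mu,\mu)\,x\otimes x$. Lemma \ref{casimir} now gives
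$(\mu,\mu)=\kappa=(\nu,\nu)$. A weight of $V(\mu)$ of the same length as $\mu$
lies in $\mathcal W\mu$.
\end{proof}

\section{Admissible sequences of length 3}\label{three}

In \S\S\ref{three}--\ref{iso} we take $\s=\sl(n)$ and $E=\C^n$. Let
$\la\subset\sigma\subset\pi$ be a horizontal chain. Fill $\sigma/\la$ with 1's
and $\pi/\sigma$ with 2's. A box of $\pi/\la$ is \emph{free} if it is the only
one in its column. For some $k\ge0$ there are $k$ free 1's, $k$ free 2's, and
$m-k$ columns with two boxes. From left to right, each row consists of
\begin{equation}\label{order}
\text{non-free 1's,\quad free 1's,\quad free 2's,\quad non-free 2's.}
\end{equation}
The horizontal chains $\la\subset\tilde\sigma\subset\pi$ correspond to the ways
of refilling the free boxes with $k$ 1's and $k$ 2's, weakly increasing along
rows. The composites
\[
\phi_{\tilde\sigma}:V(\la)\otimes S^mE\otimes S^mE\to
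V(\tilde\sigma)\otimes S^mE\to V(\pi)
\]
of Pieri maps form a basis of
$N=\Hom_\s(V(\la)\otimes S^mE\otimes S^mE,V(\pi))$. The sequence
$V(\la),V(\sigma),V(\pi)$ is admissible exactly when
$\phi_\sigma\tau=\phi_\sigma$.

We recall Young's orthogonal form (see \cite{OV}). By Schur--Weyl duality,
\[
\mathcal S^{\pi/\la}=\Hom_\s(V(\la)\otimes E^{\otimes2m},V(\pi))
\]
is the skew representation of the symmetric group $S_{2m}$ of shape $\pi/\la$.
It has an invariant inner product with an orthonormal basis $\{u_t\}$ indexed by
the standard tableaux $t$ of that shape. The map $u_t$ is a composite of one-box
Pieri maps through the successive shapes of $t$. If $s_i=(i\ \,i{+}1)$, and $r$
is the content of the box containing $i+1$ minus that of the box containing $i$,
then
\begin{equation}\label{young}
s_iu_t=r^{-1}u_t+\sqrt{1-r^{-2}}\;u_{s_it}.
\end{equation}
Here $|r|\ge2$ if $s_it$ is standard, and otherwise $|r|=1$ and the last term is
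absent.

\begin{theorem}\label{triple}
The following conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $\phi_\sigma\tau=\pm\phi_\sigma$.
\item All free boxes of $\pi/\la$ lie in one row.
\item $\dim N=1$.
\end{enumerate}
When they hold, $\phi_\sigma\tau=(-1)^{m-k}\phi_\sigma$.
\end{theorem}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(1) are clear.

(1)$\Rightarrow$(2) Identify $N$ with the space of $S_m\times S_m$-invariants in
$\mathcal S^{\pi/\la}$. Then $\phi_\sigma=\sum a_tu_t$, summed over the standard
tableaux $t$ in which $1,\dots,m$ fill $\sigma/\la$. Any two of these are
connected, through standard tableaux, by transpositions $s_i$ with $i\ne m$. For
such a step, invariance under $s_i$ and \eqref{young} give
\[
a_{s_it}\sqrt{1-r^{-2}}=a_t\,(1-r^{-1}),\qquad|r|\ge2.
\]
After scaling $\phi_\sigma$, we may therefore assume that all $a_t$ are
positive. We scale every $\phi_{\tilde\sigma}$ in the same way.

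Suppose that (2) fails. Then some free 1 and some free 2 lie in different rows,
say $a$ and $b$. Change the last free 1 of row $a$ to 2, and the first free 2 of
row $b$ to 1. This yields a horizontal chain $\la\subset\tilde\sigma\subset\pi$
in which $\tilde\sigma$ arises from $\sigma$ by moving one box. The vectors
$\phi_\sigma$ and $\phi_{\tilde\sigma}$ involve disjoint sets of tableaux, so
they are orthogonal.

Composition with $\Omega_{12}$ acts on $N$ as $\sum_{i\le m<j}(i\ j)-m^2/n$. By
Lemma \ref{casimir}, $\phi_\sigma$ is an eigenvector of this operator. All the
transpositions in the sum are conjugate to $s_m$ under $S_m\times S_m$. Hence
\[
0=\Big\langle\sum_{i\le m<j}(i\ j)\,\phi_\sigma,\ \phi_{\tilde\sigma}\Big\rangle
=m^2\langle s_m\phi_\sigma,\phi_{\tilde\sigma}\rangle.
\]
On the other hand, all off-diagonal entries of $s_m$ in \eqref{young} are
non-negative. Choose a standard tableau $t$ whose shapes after $m-1$, $m$ and
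$m+1$ steps are $\sigma\cap\tilde\sigma$, $\sigma$ and $\sigma\cup\tilde\sigma$.
Then $u_t$ occurs in $\phi_\sigma$, $u_{s_mt}$ occurs in $\phi_{\tilde\sigma}$,
and $\langle s_mu_t,u_{s_mt}\rangle>0$. Thus
$\langle s_m\phi_\sigma,\phi_{\tilde\sigma}\rangle>0$, a contradiction.

It remains to find the sign. Under (2), the skew Schur polynomial in two
variables is
\[
s_{\pi/\la}(z_1,z_2)=(z_1z_2)^{m-k}\sum_{i=0}^{2k}z_1^iz_2^{2k-i}
=s_{(m+k,m-k)}(z_1,z_2).
\]
Hence $V(\pi)$ occurs in $V(\la)\otimes V(m+k,m-k)$. By (3), $\phi_\sigma$
factors through the summand $V(m+k,m-k)$ of $S^mE\otimes S^mE$, on which $\tau$
acts by $(-1)^{m-k}$.
\end{proof}

\begin{cor}\label{triples}
{\rm(a)} A horizontal chain $\la\subset\sigma\subset\pi$ gives an admissible
sequence for $\sl(n)\ltimes S^mE$ if and only if its $2k$ free boxes lie in one
row and $k\equiv m\bmod2$.

{\rm(b)} A vertical chain $\la\subset\sigma\subset\pi$ gives an admissible
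sequence for $\sl(n)\ltimes\Lambda^mE$ if and only if the $2k$ free boxes of the
transposed chain $\la'\subset\sigma'\subset\pi'$ lie in one row and $k$ is even.
\end{cor}

\begin{proof}
Only (b) needs proof. The composite of the two exterior Pieri maps is, up to a
scalar, the only vector that transforms by the sign of $S_m\times S_m$ in the
span of the $u_t$ with $t$ passing through $\sigma$. There is an isomorphism
$\mathcal S^{\pi/\la}\otimes\mathrm{sgn}\cong\mathcal S^{\pi'/\la'}$ with
$u_t\mapsto\pm u_{t'}$, and it carries this vector to a multiple of
$\phi_{\sigma'}$. The interchange $\tau$ is a permutation of sign $(-1)^m$. Now
apply Theorem \ref{triple} to the transposed chain, with $n$ large enough. The
resulting sign is $(-1)^m(-1)^{m-k}=(-1)^k$.
\end{proof}

\section{Admissible sequences of arbitrary length}\label{any}

Let $\la^0\subset\dots\subset\la^L$ be a horizontal chain with $L\ge2$. Filling
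$\la^i/\la^{i-1}$ with $i$'s gives a semistandard tableau $T$ in which each of
$1,\dots,L$ appears $m$ times. A column of $T$ is \emph{complete} if it has $L$
boxes. The following statement is purely combinatorial, and the number of rows
plays no role in it.

\begin{prop}\label{shape}
The following conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item For each $1\le i<L$, the free boxes of $\la^{i+1}/\la^{i-1}$ lie in one
row.
\item The diagram $\la^L/\la^0$ satisfies {\rm(R)} for some $k\ge0$.
\end{enumerate}
When they hold, each $\la^{i+1}/\la^{i-1}$ has $2k$ free boxes. Moreover, a skew
diagram with $mL$ boxes that satisfies {\rm(R)} has exactly one semistandard
filling in which each of $1,\dots,L$ appears $m$ times.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2) Let $C_i$ be the set of indices of the columns that contain
$i$, and put
\[
P_i=C_i\setminus C_{i+1},\qquad Q_i=C_{i+1}\setminus C_i,\qquad
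k_i=|P_i|=|Q_i|.
\]
By (1) and \eqref{order}, $P_i$ is an interval and $Q_i=P_i+k_i$. We claim that
\begin{equation}\label{alt}
P_{i+1}\subseteq Q_i\quad\text{or}\quad Q_{i+1}\subseteq P_i,\qquad1\le i\le L-2.
\end{equation}
Suppose that the first inclusion fails. Then some column $c\in P_{i+1}$ contains
$i$. Let $a$ be the row of the free boxes of $\la^{i+2}/\la^i$. The box $(a,c)$
contains $i+1$, so $(a-1,c)$ contains $i$. Let $c'\in Q_{i+1}$. Then $c'>c$ and
$(a,c')$ contains $i+2$. Therefore $(a-1,c')$ is a box of $T$, with entry $i$ or
$i+1$. As $c'\notin C_{i+1}$, the entry is $i$, and $c'\in P_i$. This proves
\eqref{alt}.

It follows that $k_{i+1}\le k_i$. Rotating $T$ by a half turn and replacing each
entry $j$ by $L+1-j$ preserves (1) and gives the reverse inequality. So all
$k_i$ have a common value $k$. If $k=0$, all columns are complete and we are
done. Assume $k>0$. Then \eqref{alt} says that $P_{i+1}=P_i\pm k$.

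The sign does not depend on $i$. Otherwise $P_{i+2}=P_i$ and $Q_{i+2}=Q_i$ for
some $i$. This gives both $P_i\subseteq C_{i+2}\setminus C_{i+1}=Q_{i+1}$ and
$Q_i\subseteq C_{i+1}\setminus C_{i+2}=P_{i+1}$, that is,
$P_i-k=P_{i+1}=P_i+k$, which is absurd.

Consequently there are disjoint intervals $B_1,\dots,B_L$ of size $k$, each
adjacent to the next, such that either $(P_j,Q_j)=(B_j,B_{j+1})$ for all $j$, or
$(Q_j,P_j)=(B_j,B_{j+1})$ for all $j$. The sets $C_j$ and $C_{j+1}$ differ
exactly on $B_j\cup B_{j+1}$. Hence every column outside these intervals is
empty or complete.

In the first case, a column in $B_j$ contains only the entry $j$, and (1) puts
all these boxes in one row. In the second case, a column in $B_j$ contains every
entry but $j$. The free boxes of $\la^{j+1}/\la^{j-1}$ are then the $j$th boxes
of the columns in $B_j\cup B_{j+1}$. By (1), all $kL$ columns begin in the same
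row, so they form a rectangle with $L-1$ rows.

(2)$\Rightarrow$(1) We prove the remaining assertions at the same time. In a
filling of the stated kind, each complete column reads $1,\dots,L$, so the
rectangle contains all entries equally often. If the rectangle has one row, it
must read $1^k2^k\cdots L^k$. If it has $L-1$ rows, each of its columns omits one
entry, and the omitted entries must read $L^k\cdots2^k1^k$ from left to right.
This proves uniqueness.

The filling just described is semistandard. Indeed, the $p$th entry from the top
of any column is at least $p$, with equality in a complete column, and tops of
columns rise weakly from left to right. So the row condition holds between a
complete column and its right neighbor. Counting from the bottom handles its
left neighbor. Finally, the columns that contain exactly one of $i,i+1$ are $2k$
columns of the rectangle, and the boxes in question lie in one of its rows.
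\end{proof}

Theorem \ref{A} and the first assertion of Theorem \ref{Ext} follow from
Corollary \ref{triples} and Proposition \ref{shape}, because admissibility can
be tested on consecutive triples.

\begin{cor}\label{sharp}
A uniserial $\sl(n)\ltimes S^m(\C^n)$-module that is not of the form
$Z(\la,\nu,L)$ has length at most $n+2$. This length is attained if and only if
$n$ divides $m$ and $m-m/n$ is even.
\end{cor}

\begin{proof}
Let $L\ge n+1$. Then $T$ has no complete column, so it is a rectangle. If it has
one row, the highest weights form a progression with difference in
$\mathcal W\mu$, and Theorem \ref{D}(a) applies. Otherwise it has $L-1\le n$
rows. Then $L=n+1$, $m=nk$, and $W_0$ and $W_L$ are both trivial, so the module
is not a $Z(\la,\nu,L)$. By Theorem \ref{A}, this rectangle gives an admissible
sequence exactly when $m-k$ is even.
\end{proof}

\begin{note}
Let $n=2$. The diagrams with $k=m$ give the progressions. Those with $k<m$ and
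$L=2$ give $V(0),V(m),V(2k)$ and its reverse, where $2k\equiv2m\bmod4$. The
rectangle with two rows and $L=3$ gives $V(0),V(m),V(m),V(0)$, where $4\mid m$.
This is the list in \cite[Theorem 1.2]{CS}.
\end{note}

\begin{example}\label{aronhold}
For $n=m=3$, the tableau
\[
\begin{matrix}1&1&1&2\\2&2&3&3\\3&4&4&4\end{matrix}
\]
gives a uniserial module with factors
\[
V(0),\quad V(3),\quad V(4,2),\quad V(4,4,1),\quad V(4,4,4),
\]
of dimensions $1,10,27,10,1$. The three middle terms form a sequence that
satisfies condition (i) of Theorem \ref{B}. Doubling all five partitions gives
an admissible sequence for $m=6$. It satisfies (iii), and its first four terms
satisfy (ii).
\end{example}

\section{Classification up to isomorphism}\label{iso}

We keep the notation of \S\ref{graded} and \S\ref{any}. By Pieri's rule, every
$H_{ij}$ has dimension at most 1. After rescaling the $W_i$, we may fix the maps
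$X_{i,i+1}$ once and for all. An isomorphism between two of the resulting
modules preserves their composition series. Up to a scalar, it therefore has the
form
\begin{equation}\label{conj}
h=1+\sum_{i<j}h_{ij},\qquad h_{ij}\in\Hom_\s(W_i,W_j).
\end{equation}
We must find the solutions $(X_{ij})_{j\ge i+2}$ of \eqref{comm} up to
conjugation by these maps.

\begin{proof}[Proof of Theorem \ref{B}]
By Pieri's rule, $H_{ij}\ne0$ if and only if $s=(j-i-1)m/n$ is an integer and
\begin{equation}\label{interlace}
\la^j_1-s\ge\la^i_1\ge\la^j_2-s\ge\la^i_2\ge\dots\ge\la^j_n-s\ge\la^i_n.
\end{equation}
Call a pair $i<j$ \emph{covering} if each of the $n$ rows of $T$ contains an
entry from $\{i+1,\dots,j\}$. If $h_{ij}\ne0$, or if $j\ge i+2$ and $X_{ij}\ne0$,
then $(i,j)$ is covering.

In row $a$, the entry of a complete column is at most $a$, and that of a column
with $L-1$ boxes is at most $a+1$. Hence some row has no entry greater than 2.
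Indeed, take row 1 if the rectangle has $L-1$ rows, and otherwise take one of
rows 1 and 2 that misses the rectangle. Together with the rotated argument, this
shows that a covering pair satisfies
\begin{equation}\label{cover}
i\le1\quad\text{and}\quad j\ge L-1.
\end{equation}

\medskip\noindent{\sc Case 1.} $L=2$. The block $X_{02}\in H_{02}$ is arbitrary,
and conjugation by \eqref{conj} adds $h_{12}X_{01}-X_{12}h_{01}$ to it. So the
classes are parametrized by $\C$ if (i) holds, and there is one class otherwise.

\medskip\noindent{\sc Case 2.} $L\ge3$, and the rectangle misses row 1 or row
$n$. Passing to dual modules rotates $T$ and preserves (i)--(iii), so we may
assume that it misses row $n$. All entries in that row then equal $L$. By
\eqref{cover}, only $(0,L)$ and $(1,L)$ can be covering. In particular
$W_0\not\cong W_{L-1}$, the sequence $W_0,W_{L-1},W_L$ is not admissible, and
(iii) fails.

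The unknowns are $X_{0L}$ and $X_{1L}$. The only constraint imposed by
\eqref{comm} is that $X_{1L}(y)X_{01}(x)$ be symmetric. Thus a non-zero $X_{1L}$
is allowed exactly when $W_0,W_1,W_L$ is admissible. Conjugation fixes $X_{1L}$
and adds $h_{1L}X_{01}$ to $X_{0L}$.

It remains to see that $H_{0L}$ and $H_{1L}$ cannot both be non-zero. Suppose
that they are, and let $c$ be the number of boxes in row $n$ of $T$. From
\eqref{interlace} for $(0,L)$ we get $c\ge(L-1)m/n$. These $c$ boxes belong to
complete columns, so the boxes just above them contain $L-1\ge2$. From
\eqref{interlace} for $(1,L)$ we then get
\[
c\le\la^L_n-\la^1_{n-1}\le(L-2)m/n,
\]
a contradiction. The classes are therefore parametrized by $H_{0L}$ if (i) holds
and by $H_{1L}$ if (ii) holds, and there is one class otherwise.

\medskip\noindent{\sc Case 3.} $L\ge3$, and the rectangle meets rows 1 and $n$.
Then $L=n+1$ and $T$ is the rectangle. Hence $W_0$ and $W_L$ are trivial,
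$W_1\cong\r$ and $W_{L-1}\cong\r^*$. In particular $H_{0L}=0$, so (i) fails.
Conjugation by $1+h_{0L}$ has no effect.

If $n=2$, then $m=2k$ is even, so every invariant bilinear form on $\r$ is
symmetric. Thus (ii) holds, and $(X_{02},X_{13})$ is an arbitrary point of a
plane. Conjugation translates it by the line of all
$(h_{12}X_{01},-X_{23}h_{12})$. The quotient is $\C$, as found in \cite{CS}.

If $n\ge3$, then $\r\not\cong\r^*$. Hence $H_{0,L-1}=H_{1L}=0$, so (ii) fails,
and by \eqref{cover} all $h_{ij}$ other than $h_{0L}$ vanish. The only unknown is
$X_{1,L-1}$, and conjugation does not change it. By \eqref{comm}, a non-zero
value is allowed exactly when (iii) holds.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Ext}]
It suffices to show that $H_{ij}=0$ when $t=j-i\ge2$. Suppose not. By Pieri's
rule, $s=(t-1)m/n$ is an integer, $m$ rows of $\la^j/\la^i$ have $s+1$ boxes,
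and the other $n-m$ rows have $s$ boxes. As $0<m<n$, these are two different row
lengths in $\{1,\dots,t-1\}$. But $W_i,\dots,W_j$ is admissible, so by the first
assertion of the theorem the non-empty rows with fewer than $t$ boxes form a
rectangle. This is a contradiction.
\end{proof}

\section{A uniform bound for $\s\ltimes V(\mu)$}\label{long}

In this section $\s$ is semisimple, $\r$ is any $\s$-module, and
$M=M_0\oplus\dots\oplus M_L$ is graded uniserial. A fundamental weight $\om$ of
$\s^\vee$ is an element of $\h$ on which one simple root of $\s$ takes the value
1 and the others vanish. By Lemma \ref{concave}, the function
\[
f(i)=\langle\la^i,\om\rangle,\qquad0\le i\le L,
\]
is concave. We first show that it is affine away from the ends of this interval,
and then use Lemma \ref{poly} to reach the ends.

\begin{prop}\label{middle}
Suppose that the irreducible $\s^\vee$-module $Y$ of fundamental highest weight
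$\om$ has dimension at most $d$. Then $f(p-1)+f(p+1)=2f(p)$ whenever
$d\le p\le L-d$.
\end{prop}

\begin{proof}
Passing to a subquotient, we may assume that $p=d$ and $L=2d$. We use the
notation and results of \S\ref{app}.

\medskip\noindent{\sc Step 1.} \emph{A crystal element with prescribed highest
weights.} Let
\[
U=\r^{\otimes d}\otimes M_0\otimes\r^{\otimes d},
\]
and let $\Phi:U\to M_{2d}$ be the surjection obtained by letting all $2d$
factors $\r$ act on $M_0$. For $0\le i,j\le d$, let $I(i,j)$ be the interval of
tensor factors formed by $M_0$, the $i$ factors immediately to its left and the
$j$ factors immediately to its right. Since $\r$ is abelian, we may compute
$\Phi$ by first mapping these factors to $M_{i+j}$. Hence $\Phi$ kills every
$I(i,j)$-isotypic component of $U$ of type other than $\la^{i+j}$.

Give each tensor factor an inner product invariant under a compact form of $\s$,
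and choose $0\ne u\in U$ orthogonal to $\ker\Phi$. Then $\Phi(u)\ne0$, and $u$
is $I(i,j)$-isotypic of type $\la^{i+j}$ for all $i,j$. By Theorem \ref{based},
every $G(b)$ that occurs in $u$ satisfies $\hw(b_{I(i,j)})\ge\la^{i+j}$ for all
$i,j$. Choose one with $\Phi(G(b))\ne0$. By the same theorem, a strict
inequality would place $G(b)$ in $\ker\Phi$. Thus
\begin{equation}\label{hankel}
\hw(b_{I(i,j)})=\la^{i+j},\qquad0\le i,j\le d.
\end{equation}

\medskip\noindent{\sc Step 2.} \emph{A vanishing determinant.} Realize $b$ as a
concatenation $\gamma$ of paths on $[-d,d+1]$, so that $b_{I(i,j)}$ corresponds
to the interval $[-i,j+1]$. By \eqref{hankel} and Theorem \ref{paths}, $f(i+j)$
is the largest value of a schedule on $[-i,j+1]$.

For each $0\le i\le d$, choose a schedule of value $f(d)$ on $[-i,d-i+1]$, and
cut it at time 0. The operators with times at most 0, applied to $y_-$, give a
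weight vector $y_i\in Y$. The remaining operators, followed by $\xi$, give a
functional $\xi_{d-i}\in Y^*$, and $\xi_{d-i}(y_i)\ne0$. Let $A_i$ and
$A'_{d-i}$ be the parts of the integral \eqref{value} over $[-i,0]$ and
$[0,d-i+1]$, so that $A_i+A'_{d-i}=f(d)$.

If $\xi_j(y_i)\ne0$, the two halves that define $y_i$ and $\xi_j$ combine into a
schedule on $[-i,j+1]$. As $\xi_j$ is supported on one weight space, their
weights at time 0 agree. The combined schedule therefore has value $A_i+A'_j$,
and $f(i+j)\ge A_i+A'_j$.

The matrix $(\xi_j(y_i))_{0\le i,j\le d}$ has size $d+1>\dim Y$, so its
determinant is 0. The antidiagonal term of this determinant is non-zero. Hence
there is a permutation $\theta$ of $\{0,\dots,d\}$, different from
$i\mapsto d-i$, with $\xi_{\theta(i)}(y_i)\ne0$ for all $i$. It follows that
\begin{equation}\label{ineq}
\sum_{i=0}^df(i+\theta(i))\ge\sum_{i=0}^dA_i+\sum_{j=0}^dA'_j=(d+1)f(d).
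\end{equation}

Suppose that $f(d+1)-f(d)<f(d)-f(d-1)$, and choose $a$ strictly between these
two numbers. By concavity, $f(t)<f(d)+a(t-d)$ for all $t\ne d$. The integers
$i+\theta(i)-d$ have sum 0 and are not all 0. This contradicts \eqref{ineq}.
\end{proof}

\begin{theorem}\label{progression}
Let $\s\ne0$ be semisimple, let $\r$ be any $\s$-module, and let $M$ be a graded
uniserial $\s\ltimes\r$-module with $L\ge3d(\s)-2$. Then $\nu^1=\dots=\nu^L$.
\end{theorem}

\begin{proof}
We use induction on the rank of $\s$. Put $d=d(\s)$. By Weyl's dimension
formula, a smallest non-trivial module of a simple Lie algebra is fundamental.
So we can choose $\om$ as in Proposition \ref{middle}. The concave function
$g(i)=\langle\la^i+\rho,\om\rangle$ then agrees with an affine function
$\ell(i)$ for $d-1\le i\le L-d+1$. This range contains $L-2d+3\ge d+1$ integers.
By concavity, $g\le\ell$ on all of $\{0,\dots,L\}$.

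Consider
\[
F(i)=\prod_{\eta\in\mathcal W\om}\big(\ell(i)-\langle\la^i+\rho,\eta\rangle\big)
=\sum_{j=0}^{q}(-1)^j\,\ell(i)^{q-j}P_j(\la^i+\rho).
\]
Here $q=|\mathcal W\om|\le d$, and $P_j$ is the $j$th elementary symmetric
function of the linear forms $\eta\in\mathcal W\om$, which is
$\mathcal W$-invariant. By Lemma \ref{poly}, $F$ agrees on $\{0,\dots,L\}$ with
a polynomial of degree at most $d$. It has at least $d+1$ zeros, so it vanishes
identically. Thus for each $i$ there is $\eta\in\mathcal W\om$ with
$\ell(i)=\langle\la^i+\rho,\eta\rangle\le g(i)$, where the inequality holds
because $\la^i+\rho$ and $\om$ are dominant. We conclude that $g=\ell$. In other
words, $\delta=\langle\nu^i,\om\rangle$ does not depend on $i$.

Let $\lv$ be the derived algebra of the centralizer of $\om$ in $\s$. Then
$\h=(\h\cap\lv)\oplus\C\om$, so we are done if $\lv=0$. Otherwise $\lv$ is
semisimple of smaller rank. Moreover $d(\lv)\le d$, because each simple ideal of
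$\lv^\vee$ embeds in a simple ideal of $\s^\vee$.

Let $\r'$ be the $\delta$-eigenspace of $\om$ in $\r$. Let $M'_i$ be the
eigenspace of $\om$ in $M_i$ with the largest eigenvalue, which is the
irreducible $\lv$-module generated by $v_i$. Then $\r'M'_{i-1}$ is an
$\lv$-submodule of $M'_i$, and it contains $v_i$ by Lemma \ref{concave}. So
$M'_0\oplus\dots\oplus M'_L$ is a graded uniserial $\lv\ltimes\r'$-module. By
induction the $\nu^i$ agree on $\h\cap\lv$, and hence on $\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(b)]
The factors of the given module are those of a graded uniserial module with
$L\ge3d(\s)-2$. By Theorem \ref{progression} they are
$V(\la),V(\la+\nu),\dots,V(\la+L\nu)$, and $\nu\in\mathcal W\mu$ by Proposition
\ref{extremal}. The uniqueness in part (a) finishes the proof.
\end{proof}

\section{Appendix. Canonical bases and Littelmann paths}\label{app}

We state here the two known results that were used in Proposition \ref{middle}.

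Let $U=U_1\otimes\dots\otimes U_r$ be a tensor product of $\s$-modules, and let
$\mathcal B=\mathcal B_1\otimes\dots\otimes\mathcal B_r$ be the tensor product
of their crystals. For an interval $I\subseteq\{1,\dots,r\}$, the
\emph{$I$-isotypic components} of $U$ are its isotypic components for the action
of $\s$ on the factors indexed by $I$ alone. The \emph{type} of a component is
the corresponding highest weight. For $b=b_1\otimes\dots\otimes b_r\in\mathcal B$,
put $b_I=\bigotimes_{i\in I}b_i$. Let $\hw(b_I)$ be the highest weight of the
connected component of $\bigotimes_{i\in I}\mathcal B_i$ that contains $b_I$.

\begin{theorem}[Lusztig]\label{based}
There is a basis $\{G(b):b\in\mathcal B\}$ of $U$ with the following property.
For every interval $I$ and every dominant weight $\la$, the sum of the
$I$-isotypic components of type $\ge\la$ (respectively $>\la$) is spanned by the
$G(b)$ with $\hw(b_I)\ge\la$ (respectively $\hw(b_I)>\la$).
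\end{theorem}

This is the canonical basis of the tensor product of the corresponding based
modules over the quantum group \cite[Chapter 27]{Lu}, specialized at $v=1$. In
more detail, the isotypic components of type $\ge\la$, or $>\la$, of a based
module span a based submodule \cite[27.1.8]{Lu}. Its crystal is the union of the
connected components with those highest weights. A tensor product of based
modules is a based module, whose crystal is the tensor product of the crystals.
This construction is compatible with based submodules, by the uniqueness in
\cite[27.3.2]{Lu}, and it is associative \cite[27.3.6]{Lu}. The statement
follows on grouping the factors of $U$ into those before $I$, those in $I$, and
those after $I$.

In Littelmann's model \cite{Li}, the elements of the crystal of an $\s$-module
are piecewise linear paths in $\h^*_{\mathbb R}$, and the tensor product is
concatenation. See \cite{Ka} for the identification with crystal bases. Let
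$\gamma$ be such a concatenation, parametrized by $[a,b]$.

Let $Y$ be the irreducible $\s^\vee$-module with fundamental highest weight
$\om$. Let $y_-\in Y$ be a lowest weight vector, of weight $\om_-$. Let
$\xi\in Y^*$ be a non-zero functional that vanishes on all weight spaces except
the highest. For a simple root $\al$ of $\s$, let $e_\al^\vee$ be the Chevalley
generator of $\s^\vee$ of weight $\al^\vee$. By a \emph{schedule} on $[a,b]$ we
mean a list of times $a\le t_1\le\dots\le t_q\le b$ and simple roots
$\al_1,\dots,\al_q$ such that
\[
\xi(e^\vee_{\al_q}\cdots e^\vee_{\al_1}y_-)\ne0.
\]
Its \emph{value} is
\begin{equation}\label{value}
\int_a^b\langle\gamma'(t),\eta(t)\rangle\,dt,\qquad\text{where }\
\eta(t)=\om_-+\sum_{t_p\le t}\al_p^\vee.
\end{equation}

\begin{theorem}[Biane, Bougerol and O'Connell]\label{paths}
The largest value of a schedule on $[a,b]$ is $\langle\hw(\gamma),\om\rangle$.
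\end{theorem}

Indeed, normalize $\gamma(a)=0$. By \cite[\S2]{BBO}, $\hw(\gamma)$ is the
endpoint of the Pitman transform $\mathcal P_{w_0}\gamma$. The formula for this
transform in \cite[\S3]{BBO} states that
\[
\langle\mathcal P_{w_0}\gamma(b),\om\rangle
=\langle\gamma(b),\om\rangle-\min\sum_{p=1}^q\langle\gamma(t_p),\al_p^\vee\rangle,
\]
where the minimum is taken over all schedules. Summation by parts turns the
right hand side into the maximum of \eqref{value}.

\end{document}
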